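\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Hopf-Galois structures on cyclic extensions]{The types of Hopf-Galois structures\\ on cyclic extensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a group of order $n$. A cyclic extension of degree $n$ has a Hopf-Galois structure of type $N$ exactly when the holomorph of $N$ contains an $n$-cycle. The groups $N$ with this property, which are also the additive groups of the finite skew braces with cyclic multiplicative group, were characterized by C. Tsang (2022). In this paper, we give a short proof of that theorem from textbook group theory. No automorphism group has to be determined, and the prime power case, due to T. Kohl and N. P. Byott, is proved along the way.
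\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $N$ be a finite group. For $a\in N$, write $\lambda(a)$ and $\rho(a)$ for the permutations $\eta\mapsto a\eta$ and $\eta\mapsto \eta a^{-1}$ of $N$, and let
\[ \Hol(N)=\rho(N)\rtimes\Aut(N)=\lambda(N)\rtimes\Aut(N)\]
be the \emph{holomorph} of $N$. Given a group $G$ of order $|N|$, the pair $(G,N)$ is called \emph{realizable} if it satisfies the conditions below, which are equivalent by \cite[Chapter 2]{Childs} and \cite{GV}.
\begin{enumerate}[$(a)$]
\item Galois extensions with group $G$ admit a Hopf-Galois structure of type $N$.
\item Some skew brace has multiplicative group $G$ and additive group $N$.
\item Some subgroup of $\Hol(N)$ isomorphic to $G$ acts regularly on $N$.
\end{enumerate}
We are concerned with the cyclic group $G=C_n$, and we shall only use $(c)$.

We begin with the earlier results. They involve the dihedral and generalized quaternion groups of order $2^m$, namely
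\begin{align}
\label{D} D_{2^m}&=\langle r,s\mid r^{2^{m-1}}=1,\ s^2=1,\ srs^{-1}=r^{-1}\rangle &&(m\geq2),\\
\label{Q} Q_{2^m}&=\langle r,s\mid r^{2^{m-1}}=1,\ s^2=r^{2^{m-2}},\ srs^{-1}=r^{-1}\rangle &&(m\geq3).
\end{align}
In particular $D_4\simeq C_2\times C_2$.

\begin{prop}\label{known p}
For a non-cyclic group $N$ of prime power order $n$, the pair $(C_n,N)$ is realizable exactly when $N$ is one of the groups \eqref{D} or \eqref{Q}.
\end{prop}
\begin{proof}
This is due to Kohl \cite[Theorem 4.5]{Kohl} for $n$ odd, and to Byott \cite[Lemma 2]{By96}, \cite[Corollary 5.3, Theorem 6.1]{By07} for $n$ even.
\end{proof}

\begin{prop}\label{known ss}
Realizability of $(C_n,N)$ forces $N$ to be supersolvable.
\end{prop}
\begin{proof}
This is due to Tsang and Qin \cite[Theorem 1.3(a)]{TQ}.
\end{proof}

By a \emph{$C$-group} we mean a finite group whose Sylow subgroups are cyclic. Such a group is a product $N=\langle x\rangle\langle y\rangle$ with $x,y$ of coprime orders. The map $\eta\mapsto x\eta y$ then generates a regular subgroup of $\Hol(N)$, so $(C_n,N)$ is realizable (cf. \cite[Lemma 7.1]{By15}). All other groups are covered by the following theorem of Tsang \cite[Theorem 1.5]{Tsang}, and our aim is to give it a simpler proof.

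\begin{thm}\label{main}
Suppose that $N$ has order $n$ and is not a $C$-group. Then $(C_n,N)$ is realizable if and only if $N\simeq M\rtimes_\alpha P$, where $M$ is a $C$-group of odd order, $\alpha:P\longrightarrow\Aut(M)$ is a homomorphism, and either
\begin{enumerate}[$(1)$]
\item $P$ is $D_4$ or $Q_8$, and $|\alpha(P)|\leq 2$; or
\item $P$ is $D_{2^m}$ with $m\geq3$ or $Q_{2^m}$ with $m\geq4$, and the generator $r$ in \eqref{D} or \eqref{Q} satisfies $\alpha(r)=\Id_M$.
\end{enumerate}
\end{thm}

The proof in \cite{Tsang} takes Propositions \ref{known p} and \ref{known ss} as input. It then determines $\Aut(M)$, studies the image of $\Aut(N)$ in $\Aut(P)$, puts $\alpha$ into a normal form, and verifies regularity by an inductive product formula. We shall need none of these steps, and we shall assume neither proposition. Instead, we work with a generator $\sigma$ of the regular subgroup and make three observations.
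\begin{itemize}
\item On a non-cyclic $p$-group, the generators in \eqref{D} or \eqref{Q} are simply $s=\sigma(1)$ and $r=\sigma^2(1)$. This comes down to the sign of a permutation of four points.
\item The condition on $\alpha$ holds because the commutator subgroup of $\langle\rho(N),\sigma\rangle$ is nilpotent.
\item For the converse, we may take $\sigma$ to act on three coordinates separately, as cycles of pairwise coprime lengths.
\end{itemize}

Besides Sylow's theorems, we use only these textbook facts on finite groups.
\begin{enumerate}
\item[(F1)] A supersolvable group has supersolvable subgroups and a nilpotent commutator subgroup. If $p_1>\cdots>p_b$ are the primes dividing its order, then it has a series $1=N_0<\cdots<N_b$ of normal Hall subgroups in which $N_i/N_{i-1}$ is isomorphic to a Sylow $p_i$-subgroup \cite[5.4.8, 5.4.10]{Robinson}.
\item[(F2)] The Frattini quotient $P/\Phi(P)$ of a $p$-group $P$ is elementary abelian, and it is cyclic only if $P$ is cyclic \cite[5.3.2]{Robinson}.
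\item[(F3)] A $C$-group is a product of two cyclic subgroups of coprime orders \cite[10.1.10]{Robinson}.
\end{enumerate}

\begin{remark}
The problem has an older history in a different language. As reported by Bors \cite[Section 1]{Bors}, the groups that form a single orbit of an affine map were classified in 1975 by Jonah and Schreiber \cite[Theorem 6.2]{JS}. We have not seen their proof, so we make no comparison with it, and individual steps below may overlap with theirs. More recently, Damele \cite[Section 2]{Damele} obtained the restriction on the Sylow subgroups of $N$ whenever $(G,N)$ is realizable for a $C$-group $G$. His argument also takes the theorems of Kohl and Byott as input.
\end{remark}

\section{Tools to study realizability}

Let $N$ be a group of order $n$. Each $\sigma\in\Hol(N)$ has the form
\[ \sigma(\eta)=\xi(\eta)\,\sigma(1)\quad\mbox{for all }\eta\in N,\]
for a unique $\xi\in\Aut(N)$, which we call its \emph{linear part}. The map $\sigma\mapsto\xi$ is a homomorphism with kernel $\rho(N)$. We call $\sigma$ an \emph{affine cycle} on $N$ if it permutes the $n$ elements of $N$ in a single cycle. Thus
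\[ (C_n,N)\mbox{ is realizable}\iff N\mbox{ has an affine cycle}.\]

\subsection{Invariant subgroups and quotients}

The first tool is the cyclic case of \cite[Proposition 2.2]{Tsang}, except that the subgroup need not be characteristic (see also \cite[Section 2.3]{Bors}).

\begin{lem}\label{sub}
Let $\sigma$ be an affine cycle on $N$ with linear part $\xi$, and let $K$ be a normal subgroup of index $d$ such that $\xi(K)=K$. Then
\begin{enumerate}[$(a)$]
\item $\sigma$ induces an affine cycle on $N/K$, whose linear part is induced by $\xi$;
\item $\sigma^d$ restricts to an affine cycle on $K$, whose linear part is $(\xi|_K)^d$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\sigma(\eta K)=\xi(\eta)\sigma(1)K$, so $\sigma$ permutes the $d$ cosets of $K$. It does so transitively, which gives $(a)$. In particular, $\sigma^i(1)\in K$ if and only if $d$ divides $i$. Hence $K$ is the orbit of $1$ under $\sigma^d:\eta\mapsto\xi^d(\eta)\sigma^d(1)$, which gives $(b)$.
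\end{proof}

\subsection{Products of two cyclic groups}

The second tool is a classical theorem of Huppert \cite{Huppert}. We include a proof, by a standard counting argument.

\begin{lem}\label{bicyclic}
A finite group $\Gamma=AB$ with $A,B$ cyclic subgroups is supersolvable.
\end{lem}
\begin{proof}
The hypothesis passes to quotients, so by induction it suffices to find a non-trivial cyclic normal subgroup when $\Gamma\neq1$. Say $|A|\geq|B|$ and $B=\langle b\rangle$, and put $D=A\cap bAb^{-1}$. The subgroups $D$ and $b^{-1}Db$ of the cyclic group $A$ have the same order, so they are equal, and $D$ is normal in $\Gamma$. If $D=1$, then the double coset $AbA$ has $|A|^2\geq|\Gamma|$ elements and so contains $1$. But then $b\in A$, whence $\Gamma=A=D=1$.
\end{proof}

The factorization in the next proof is from \cite[Section 6]{By15} and \cite[Section 2]{TQ}, and the latter derives $(a)$ from it. Our point is that it also yields $(b)$, which will replace all calculations in $\Aut(M)$.

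\begin{prop}\label{super}
Let $\sigma$ be an affine cycle on $N$ with linear part $\xi$. Then
\begin{enumerate}[$(a)$]
\item $N$ is supersolvable;
\item some nilpotent normal subgroup $F$ of $N$ contains $\xi(\eta)\eta^{-1}$ for all $\eta\in N$.
\end{enumerate}
\end{prop}
\begin{proof}
In the permutation group $\Gamma=\rho(N)\rtimes\langle\xi\rangle$, the subgroup $\langle\sigma\rangle$ is transitive and the stabilizer of $1$ is $\langle\xi\rangle$. Hence $\Gamma=\langle\sigma\rangle\langle\xi\rangle$ is supersolvable by Lemma \ref{bicyclic}, and so is $\rho(N)\simeq N$. Since $\Gamma/\rho(N)$ is cyclic, we have $\Gamma'=\rho(F)$ for a normal subgroup $F$ of $N$, which is nilpotent by (F1). Finally,
\[\rho(\xi(\eta)\eta^{-1})=\xi\rho(\eta)\xi^{-1}\rho(\eta)^{-1}\in\Gamma'.\qedhere\]
\end{proof}

\section{Groups of prime power order}

We first look at the Frattini quotient. The bound on the order of a unipotent matrix used here is a familiar device (see \cite[Section 2]{BF} for example).

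\begin{lem}\label{frattini}
Suppose that a non-cyclic $p$-group $P$ has an affine cycle with linear part $\xi$. Then $p=2$, the quotient $P/\Phi(P)$ has four elements, and $\xi$ permutes them as a transposition.
\end{lem}
\begin{proof}
By (F2), we may identify $P/\Phi(P)$ with $\mathbb{F}_p^k$ for some $k\geq2$. By Lemma \ref{sub}$(a)$, we obtain an affine cycle $v\mapsto Lv+c$ on $\mathbb{F}_p^k$, where $L$ is induced by $\xi$. Thus the matrix
\[ T=\begin{pmatrix}L&c\\0&1\end{pmatrix}\in\mathrm{GL}_{k+1}(\mathbb{F}_p)\]
has order $p^k$. Since $(T-I)^{p^i}=T^{p^i}-I$ for all $i$, we see that $T-I$ is nilpotent and $(T-I)^{p^{k-1}}\neq0$. But nilpotency implies $(T-I)^{k+1}=0$. Hence $p^{k-1}\leq k$, which forces $p=k=2$.

Now, a $4$-cycle is an odd permutation, while the translations of $\mathbb{F}_2^2$ are even. So $L$ is an odd permutation of $\mathbb{F}_2^2$. As it fixes $0$, it is a transposition.
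\end{proof}

We shall apply this lemma twice, the second time using that a transposition is not a square. Bors \cite[Section 3]{Bors} exploits the absence of roots in a similar way.

\begin{prop}\label{two}
Let $\sigma$ be an affine cycle, with linear part $\xi$, on a non-cyclic group $P$ of order $2^m$. Then $P$ has the presentation \eqref{D} or \eqref{Q} on the generators
\[ s=\sigma(1)\quad\mbox{and}\quad r=\sigma^2(1)=\xi(s)s.\]
\end{prop}
\begin{proof}
By Lemma \ref{frattini}, the fixed points of $\xi$ in $P/\Phi(P)$ form a subgroup of index $2$. Let $R$ be its preimage in $P$, so that $\xi(R)=R$. By Lemma \ref{sub}, we have $s\notin R$, and $\sigma^2$ is an affine cycle on $R$ with linear part $(\xi|_R)^2$. Being a square, this linear part induces an even permutation of $R/\Phi(R)$. Hence $R$ is cyclic, again by Lemma \ref{frattini}. Its subgroup $\langle r\rangle$ is then characteristic, and so is stable under $\sigma^2:\eta\mapsto\xi^2(\eta)r$. It follows that $R=\langle r\rangle$ and $P=\langle r,s\rangle$.

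Write $\xi(r)=r^u$ and $s^2=r^w$. Here $u$ is odd, and $w$ is even because $s$ does not generate $P$. Applying $\xi$ to $r^w=s^2$, with $\xi(s)=rs^{-1}$, we get
\[ r^{uw}=rs^{-1}rs^{-1}=r\cdot s^{-1}rs\cdot r^{-w},\quad\mbox{that is,}\quad s^{-1}rs=r^{(u+1)w-1}.\]
Since $s$ commutes with $r^w$, this gives $r^{w((u+1)w-2)}=1$. But $(u+1)w-2$ is twice an odd number, so $r^{2w}=1$. Therefore $s^{-1}rs=r^{-1}$, and $s^2$ is either $1$ or the involution $r^{2^{m-2}}$ of $R$. In the latter case $m\geq3$, because $w$ is even. Thus $r,s$ satisfy the relations in \eqref{D} or \eqref{Q}, and these define $P$ since $|P|=2^m$.
\end{proof}

\section{The semidirect products $M\rtimes_\alpha P$}

In this section, let $N=M\rtimes_\alpha P$, where $M$ has odd order and $P$ is a non-cyclic $2$-group. Note that $M$ is characteristic in $N$.

\subsection{Restriction on the homomorphism $\alpha$}

\begin{prop}\label{necessary}
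If $N$ has an affine cycle, then $P$ has a presentation \eqref{D} or \eqref{Q} in which $\alpha(r)=\Id_M$.
\end{prop}
\begin{proof}
Let $\xi$ be the linear part of the cycle, and let $\pi:N\longrightarrow P$ be the projection. By Lemma \ref{sub}$(a)$, there is an affine cycle on $P$ with linear part $t\mapsto\pi(\xi(t))$. Proposition \ref{two} then gives a presentation \eqref{D} or \eqref{Q} of $P$ in which $r=\pi(\xi(s))s$.

Let $F$ be as in Proposition \ref{super}$(b)$. It is the direct product of its Sylow $2$-subgroup $S$ and a group of odd order. As a normal $2$-subgroup of $N$, the group $S$ lies in $P$, and it centralizes $M$ because $[S,M]\leq S\cap M=1$. Moreover,
\[ rs^{-2}=\pi(\xi(s)s^{-1})\in\pi(F)=S.\]
Since $s^2$ is an even power of $r$, the element $rs^{-2}$ generates $\langle r\rangle$. Hence $r\in S$, and so $\alpha(r)=\Id_M$.
\end{proof}

\subsection{Construction of an affine cycle}

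We combine the map $\eta\mapsto x\eta y$, which is an instance of the construction of Byott and Childs \cite{BC}, with a variant of the automorphism of $P$ used in \cite[Proposition 4.10]{Tsang}.

\begin{prop}\label{sufficient}
If $M$ is a $C$-group and $P$ has a presentation \eqref{D} or \eqref{Q} in which $\alpha(r)=\Id_M$, then $N$ has an affine cycle.
\end{prop}
\begin{proof}
First, we choose coordinates on $N$. The subgroup $\langle r\rangle$ is normal in $N$, and $N/\langle r\rangle=M\rtimes\langle\overline{s}\rangle$ is a $C$-group of order $2|M|$. By (F3), it is a product of cyclic subgroups $X$ and $Y$ of coprime orders, with $|Y|$ even say. After conjugating both by the same element, we may assume that $Y$ contains the Sylow $2$-subgroup $\langle\overline{s}\rangle$. Write $X=\langle x\rangle$ and $Y=\langle y\rangle\times\langle\overline{s}\rangle$. The orders $e$ of $x$ and $d$ of $y$ are odd and coprime with $ed=|M|$, so $x,y\in M$ and $M=\langle x\rangle\langle y\rangle$. Every element of $N$ is therefore uniquely of the form
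\[ x^iy^jt\quad\mbox{with}\quad (i,j,t)\in\mathbb{Z}/e\mathbb{Z}\times\mathbb{Z}/d\mathbb{Z}\times P.\]
Also $y$ centralizes $P$, because it is fixed by both $\alpha(r)$ and $\alpha(s)$.

Next, we treat $P$. The element $rs^{-1}$ inverts $r$ and has square $s^{-2}$, so the generators $r^{-1},rs^{-1}$ satisfy the same relations as $r,s$. This gives $\kappa\in\Aut(P)$ with $\kappa(r)=r^{-1}$ and $\kappa(s)=rs^{-1}$. The map $\tau(t)=\kappa(t)s$ acts as
\[ r^i\longmapsto r^{-i}s\longmapsto r^{i+1}\quad\mbox{for all }i\in\mathbb{Z},\]
so it permutes $P$ in a single cycle.

Finally, $\kappa$ preserves both cosets of $\langle r\rangle$ in $P$, so $\alpha\circ\kappa=\alpha$. Hence $\kappa$ extends to an automorphism of $N$ that is the identity on $M$, which we still call $\kappa$. Define $\sigma\in\Hol(N)$ by $\sigma(\eta)=x\,\kappa(\eta)\,ys$. Since $y$ centralizes $P$, we have
\[ \sigma(x^iy^jt)=x^{i+1}y^{j+1}\tau(t).\]
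Thus $\sigma$ acts on the three coordinates as cycles of the pairwise coprime lengths $e$, $d$, and $|P|$. By the Chinese remainder theorem, it is a single cycle of length $ed|P|=|N|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $N$ is not a $C$-group and has an affine cycle. By Proposition \ref{super}$(a)$, there is a series $1=N_0<\cdots<N_b=N$ as in (F1). Normal Hall subgroups are characteristic, so Lemma \ref{sub} gives an affine cycle on each $N_i$, and then on each $N_i/N_{i-1}$. By Lemma \ref{frattini}, the Sylow subgroups of $N$ of odd order are thus cyclic. As $N$ is not a $C$-group, it must have a non-cyclic Sylow $2$-subgroup $P$. Then $p_b=2$ and $N=M\rtimes_\alpha P$, where $M=N_{b-1}$ is a $C$-group of odd order. By Proposition \ref{necessary}, we may identify $P$ with $D_{2^m}$ or $Q_{2^m}$ in such a way that $\alpha(r)=\Id_M$. This also gives $|\alpha(P)|\leq2$, so (1) or (2) holds.

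For the converse, let $N=M\rtimes_\alpha P$ be as in (1) or (2). In case (1), the kernel of $\alpha$ contains a subgroup of index $2$ in $P$. In $D_4$ and $Q_8$, every such subgroup is cyclic, and a generator of it together with any element outside it may serve as $r$ and $s$ in \eqref{D} or \eqref{Q}. So in both cases we may assume that $\alpha(r)=\Id_M$, and $(C_n,N)$ is realizable by Proposition \ref{sufficient}. \qed

\begin{remark}
Both of the earlier results quoted in the introduction have been recovered. Proposition \ref{known p} follows from Lemma \ref{frattini}, Proposition \ref{two}, and the case $M=1$ of Proposition \ref{sufficient}, while Proposition \ref{known ss} is Proposition \ref{super}$(a)$.
\end{remark}

\end{document}
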